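# Modular flip graphs: logarithmic depth and asymptotic diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disarlo and Parlier showed that the modular flip graph of a surface of genus $g$ with $n$ labelled punctures has diameter of order $g\log g+n\log n$. We strengthen this theorem in two directions. We first show that any two triangulations can be joined, up to homeomorphism, by $O(\log(g+n))$ rounds of simultaneous flips. This is optimal, and the previous bound was $O(\log^2(g+n))$. We then show that the diameter for single flips is asymptotic to $c_g\,n\log n$ for certain constants $c_g$, uniformly in the range $g=o(n)$.

## 1. Introduction

The triangulations of a surface $\Sigma$ with marked points are the vertices of a graph whose edges are flips. This graph is a combinatorial model for the mapping class group. Its quotient by that group, the *modular flip graph* $\mathcal{MF}(\Sigma)$, is a finite counterpart of moduli space, and its diameter measures how different two triangulations can be.

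Let $\Sigma_{g,n}$ be the closed surface of genus $g$ with $n\ge1$ labelled punctures. Extending work of Sleator, Tarjan and Thurston on spheres [STT], Disarlo and Parlier [DP19, Theorem 1.4] found constants $L,U>0$ such that, for $g+n$ large,
$$L\big(g\log(g+1)+n\log(n+1)\big)\le \operatorname{diam}\mathcal{MF}(\Sigma_{g,n})\le U\big(g\log(g+1)+n\log(n+1)\big).\tag{1}$$

Flips in quadrilaterals with no common triangle can be performed at the same time, and we call such a simultaneous flip a *round*. Our first result is the following.

**Theorem 1.1.** *There is a constant $C$ with the following property. Let $\Sigma$ be a surface, possibly with boundary, with labelled marked points, whose triangulations have $N$ triangles. Then any two triangulations of $\Sigma$ are related, up to homeomorphism, by at most $C\log N$ rounds.*

A round contains at most $N/2$ flips, so this implies the upper bound in (1). The best previous bound for rounds was $O(\log^2N)$, both for punctured spheres and for once-punctured surfaces [DP18]. The problem of closing the gap with the lower bound of order $\log N$ is posed in [DP18, Section 6], and the gap is still recorded in [Ab, §2.9.2].

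More generally, let $\mathcal{MF}_w(\Sigma)$ be the graph with the same vertices as $\mathcal{MF}(\Sigma)$ whose edges are the rounds of at most $w$ flips.

**Corollary 1.2.** *For $g+n$ large and every $1\le w\le\infty$,*
$$\operatorname{diam}\mathcal{MF}_w(\Sigma_{g,n})\asymp\frac{(g+n)\log(g+n)}{\min(w,\,g+n)},$$
*with constants independent of $g$, $n$ and $w$.*

The case $w=1$ is (1). Our second result concerns this case. It says that the two constants in (1) can be made asymptotically equal whenever the punctures dominate.

**Theorem 1.3.** *There are constants $c_0\ge c_1\ge c_2\ge\dots\ge L>0$ such that*
$$\operatorname{diam}\mathcal{MF}(\Sigma_{g,n})=(c_g+o(1))\,n\log n+O\big(g\log(g+1)\big)$$
*as $n\to\infty$, uniformly in $g$. In particular, the diameter is asymptotic to $c_g\,n\log n$ whenever $g=o(n)$.*

We do not determine the numbers $c_g$, nor whether they depend on $g$. We also do not obtain an asymptotic formula for single flips when $g$ is comparable to $n$ or larger.

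The arguments of [DP19, DP18] cut the surface in half and recurse. Each halving takes about $\log N$ rounds, which accounts for the square. We instead shorten all the level curves of a height function at once, working at a fine scale wherever no coarser curve is in the way. In high genus there are too few marked points to carry a suitable height function, so we first create more by cutting along many disjoint curves.

Several ideas come from earlier work. Rafi and Tao [RT] proved a logarithmic bound for simultaneous Whitehead moves by overlapping the stages of a sorting algorithm on trees. As explained in [DP18], results on Whitehead moves do not transfer to flips. Shortening disjoint cycles simultaneously is a device of Cavendish and Parlier [CP], and Lemma 2.3 below extends [DP18, Lemma 2.2]. Our height function in positive genus imitates the classical parallel slit domains. The proof of Theorem 1.3 resembles distribution sorting in external memory [AV].

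Section 2 contains the setup and some topological lemmas, and Section 3 shows how to shorten level curves. Theorem 1.1 and Corollary 1.2 are proved in Section 4, and Theorem 1.3 in Section 5.

## 2. Preliminaries

### 2.1. Definitions and setup

A *surface* is compact, connected and oriented. It carries a finite nonempty set of labelled marked points, with at least one on each boundary component, and it is assumed to be triangulable. Interior marked points are *punctures*. Triangulations are maximal multiarcs, as in [DP19], so loops, multiple arcs and self-folded triangles are allowed. Boundary arcs belong to every triangulation.

An *end* is a puncture or a boundary component. We write $g$ for the genus, $n$ for the number of ends and $N$ for the number of triangles. A surface is *reduced* if each boundary component has exactly one marked point. In that case we identify ends with marked points, and $n-2\le N\le 4g+3n$.

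Homeomorphisms preserve the orientation and fix every marked point. To *reach* a triangulation means to reach its image under some homeomorphism. All implied constants are absolute.

For a multiarc $A$, we denote by $\Sigma\setminus A$ the result of cutting along $A$. Its components are surfaces in the above sense. Flips in different components can share a round, and homeomorphisms of the components extend to $\Sigma$ after an isotopy. Since modular flip graphs are finite and connected, a component with boundedly many triangles can be given any triangulation, up to homeomorphism, in $O(1)$ flips.

The *dual graph* of a triangulation has a vertex for each triangle and an edge for each interior arc. We use two known results.

**Theorem 2.1** ([BCGMW, Section 4]). *Any two triangulations of a polygon with $N$ triangles are related by $O(\log N)$ rounds.*

They are also related by at most $2N$ single flips, by passing through a fan.

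**Lemma 2.2** (Erdős–Pósa [EP]). *There is $c>0$ such that a multigraph of maximum degree at most $3$ with $|E|-|V|\ge r\ge2$ contains at least $cr/\log r$ vertex-disjoint cycles.*

For cubic multigraphs this is [Di, Lemma 2.3.1]. The general case reduces to it: deleting vertices of degree at most one, deleting components that are cycles, and suppressing vertices of degree two never decreases $|E|-|V|$.

### 2.2. Petals

Let $q$ be a marked point. A *petal* at $q$ around an end $x$ not containing $q$ is a loop based at $q$ which cuts off a punctured disk or an annulus containing $x$ and no other marked point in its interior. The *rim* at a marked point $y$ of a boundary component $\beta$ is the loop based at $y$ and parallel to $\beta$. It either equals $\beta$ or cuts off a polygon.

Cutting along the interior arcs that are not dual to a spanning tree of the dual graph produces a polygon. To *fan at $q$* is to retriangulate this polygon as a fan centred at a copy of $q$. Afterwards every triangle has a corner at $q$.

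**Lemma 2.3.** *Let $q$ be a marked point of $\Sigma$. Choose a marked point on each boundary component, taking $q$ on its own component if $q\in\partial\Sigma$. Suppose that $\Sigma$ is neither a polygon nor a once-punctured polygon with puncture $q$. Then from any triangulation we can reach one containing the rims at the chosen points and a petal at $q$ around each end not containing $q$. This can be done in $O(\log N)$ rounds, or in $O(N)$ flips.*

*Proof.* Fan at $q$. Each triangle now has at most one side with no endpoint at $q$, so all interior arcs of this kind can be flipped in one round. After this, every interior arc has an endpoint at $q$.

Let $x$ be an end not containing $q$. Each triangle with a corner on $x$ has two sides joining $q$ to $x$. Its third side is either a loop at $q$ or a boundary arc of $x$. These triangles form a cycle around $x$, and by the hypothesis on $\Sigma$ at least one third side is a loop at $q$.

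Cut this cycle open along an arc from $q$ to $x$, ending at the chosen point if $x$ is a boundary component. The result is a polygon in which that arc appears twice. The segment joining its two endpoints at $q$ is a petal around $x$. If $x$ is a boundary component, the segment joining its other two endpoints is the required rim. These two segments do not cross.

If $q$ lies on a boundary component with further marked points, the triangles incident to those points similarly form a polygon containing the rim at $q$. No two of these polygons share a triangle, so we can retriangulate them all at once. ∎

Once the rims are present, $\Sigma$ is the union of some polygons and a reduced surface with the same $g$ and $n$. This will allow us to assume that surfaces are reduced.

### 2.3. Cuts

A *cut of rank $m$* is a multiarc $A$ of $m$ interior arcs such that $\Sigma\setminus A$ is connected and has genus $g-m$. It is *full* if $m=g$. The union of a cut $A$ and a cut of $\Sigma\setminus A$ is a cut.

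**Lemma 2.4.**

(a) *If $A$ is a cut of rank $m$, then $\Sigma\setminus A$ has $n+m$ ends. For each arc of $A$, join the ends containing its two copies by an edge. The resulting graph is a forest.*

(b) *Suppose that $m$ loops of a triangulation are freely homotopic, ignoring the marked points, to disjoint simple closed curves with connected complement. Then these loops form a cut.*

*Proof.* (a) Gluing two boundary arcs of a connected surface raises the genus by one if they lie on different boundary components, which then merge. Otherwise it leaves the genus unchanged. So all $m$ regluings are of the first kind.

(b) Collapse each boundary component to a point, obtaining a closed surface $\hat\Sigma$. The loops form a basis of an isotropic subspace $V\subset H_1(\hat\Sigma;\mathbb Q)$, and they generate the first homology of their union. By duality, the complement of their union is connected and its first homology has image $V^\perp$. The intersection form has rank $2g-2m$ on $V^\perp$, so this complement has genus $g-m$. ∎

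## 3. Strips and level curves

### 3.1. Shortening a strip

A *strip* is a cycle of the dual graph, that is, a cyclic sequence of distinct triangles, each glued to the next along an arc called a *rung*. Its *core* is the simple closed curve crossing the rungs. Each of its triangles has a *third side*, which lies on one side of the core.

A strip is *tight* if it has at most one third side on each side of the core. A tight strip is either an annulus made of two triangles or a self-folded triangle around a puncture. Its third sides are loops parallel to the core.

Consider two consecutive third sides $u_-u$ and $uu_+$ on the same side of the core. The part of the strip running from one to the other consists of triangles
$$(u_-,u,v_1),\ (u,v_1,v_2),\ \dots,\ (u,v_{j-1},v_j),\ (u,u_+,v_j),$$
where the corners $v_i$ lie on the opposite side of the core. To *shorten at $u$* is to flip $uv_1,\dots,uv_j$ in this order. The first $j-1$ flips create the rungs $u_-v_2,\dots,u_-v_j$. The last creates the arc $u_-u_+$, which misses the core. The same curve is now the core of a strip with one triangle fewer.

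### 3.2. Shortening all level curves

Let $\Sigma$ be reduced, and let $f$ be a bijection from its marked points to $\{0,\dots,n-1\}$. Given a triangulation, extend $f$ affinely over each triangle. For $t\in\mathbb Z+\frac12$, each component of $f^{-1}(t)$ is the core of a strip. We call these *level curves* and *level strips*.

Call a quadrilateral a *saddle* if two opposite corners are both strictly higher than each of the other two. If a quadrilateral is not a saddle, each level set meets its boundary at most twice. Flipping its diagonal therefore changes the level sets only by an isotopy.

**Proposition 3.1.** *Any triangulation can be changed in $O(\log N)$ rounds into one in which every level strip is tight, without changing the isotopy class of any level set $f^{-1}(t)$, $t\in\mathbb Z+\frac12$.*

*Proof.* Level curves do not cross loops. Hence a tight level strip shares no triangle with any other level strip. Call an arc *active* if it is a rung of a level strip that is not tight.

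A *dyadic interval of order $h$* is a set $\{i2^h,\dots,(i+1)2^h-1\}$. Let $\operatorname{ord}(e)$ be the least order of a dyadic interval containing the values of $f$ at both endpoints of the arc $e$. For a constant $\lambda$ chosen below, set
$$\Phi=\sum_{e\text{ active}}\lambda^{\operatorname{ord}(e)}.$$
We show that four rounds suffice to decrease $\Phi$ by a fixed factor.

*Free arcs.* Let $e$ be active, of order $h\ge1$, with dyadic interval $I$. Its endpoints take values in different halves of $I$. Let $t$ be the half-integer separating these halves, and let $S$ be the strip at level $t$ through $e$. This strip is not tight. Each of its rungs is active and has order at least $h$, with equality exactly when both endpoint values lie in $I$.

Let $R(e)$ consist of five consecutive triangles of $S$ starting at $e$, or of all of $S$ if it has at most five triangles. The dual graph has degree at most three, so there is an absolute constant $M$ such that each triangle lies in at most $M$ of the sets $R(e)$. We take $\lambda=4M$.

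Call $e$ *free* if all the rungs of $S$ bounding triangles of $R(e)$ have order $h$. If $e$ is not free, charge it to one of these rungs of larger order. An active arc is charged at most $2M$ times, so the arcs that are not free contribute at most $2M\Phi/\lambda=\Phi/2$. Thus the free arcs contribute at least $\Phi/2$.

*The move at a free arc.* Let $e$ be free. We choose a corner $u$ at which to shorten $S$ inside $R(e)$.

- If $S$ has more than five triangles, three of the third sides in $R(e)$ lie on the same side of the core, say below it. Take three consecutive ones, forming a chain $u_0u_1u_2u_3$, and let $u$ be the lower of $u_1$ and $u_2$.
- If $S$ has at most five triangles, then at least two third sides lie on the same side of the core, say below it. The third sides below the core form a closed chain. Let $u$ be a lowest corner of this chain.

The cases where the sides lie above the core are symmetric. With our choice,
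$$f(u)\le\max\big(f(u_-),f(u_+)\big).\tag{2}$$

Shortening at $u$ takes $j\le4$ flips. Each of the first $j-1$ takes place in a quadrilateral with two adjacent corners below $t$ and two above, which is not a saddle. The last takes place in the quadrilateral $(u_-,u,u_+,v_j)$. This is not a saddle either, because $v_j$ is its highest corner and (2) holds. So the level sets are preserved.

All corners involved have values in $I$. The move removes $j$ active arcs of order $h$. It creates $j-1$ arcs of order $h$ and the arc $u_-u_+$, which has smaller order. Tight level strips are untouched, so no other arc becomes active. Hence $\Phi$ drops by at least $\lambda^h-\lambda^{h-1}\ge\lambda^h/2$.

*Conclusion.* The free arcs can be divided into $5M$ classes so that, within a class, no two sets $R(e)$ share a triangle. One class contributes at least $\Phi/(10M)$. Performing all its moves at once takes at most four rounds and multiplies $\Phi$ by at most $1-1/(20M)$.

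Initially $\Phi\le3N\lambda^{\lceil\log_2n\rceil}$, which is polynomial in $N$. Since $\Phi$ is an integer, it vanishes after $O(\log N)$ repetitions. All level strips are then tight. ∎

## 4. The diameters for simultaneous flips

### 4.1. Upper bounds in genus zero

**Proposition 4.1.** *Theorem 1.1 holds for surfaces of genus zero.*

*Proof.* By Theorem 2.1 and Lemma 2.3 we may assume that $\Sigma$ is reduced, and we may also assume $n\ge4$. Name the marked points $x_0,\dots,x_{n-1}$ and set $f(x_i)=i$.

Introduce petals at $x_0$. Leave the insides of the petals around $x_1,\dots,x_{n-2}$ alone, and fan the rest of the surface at $x_{n-1}$. The petal around $x_i$ now lies between a triangle with opposite corner $x_i$ and a triangle with opposite corner $x_{n-1}$. Flip these $n-2$ petals in one round. Each of $x_1,\dots,x_{n-2}$ is then joined by arcs to both $x_0$ and $x_{n-1}$.

It follows that $\{f<t\}$ and $\{f>t\}$ are connected for each half-integer $0<t<n-1$. As the genus is zero, $\gamma_i=f^{-1}(i+\frac12)$ is a single curve. It separates $x_0,\dots,x_i$ from the other marked points. Apply Proposition 3.1 to make the strips of all the $\gamma_i$ tight.

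For $1\le i\le n-3$, the curve $\gamma_i$ has at least two marked points on each side, so its strip is an annulus. Let $\alpha_i$ be the lower boundary loop of this annulus. We claim that $\alpha_i$ is based at $x_i$. Otherwise $\gamma_{i-1}$ and $\gamma_i$ have the same strip, and $x_i$ is not one of its corners. This is impossible, since some arc at $x_i$ is not a loop, and that arc crosses $\gamma_{i-1}$ or $\gamma_i$.

Thus $\alpha_i$ is obtained by dragging $\gamma_i$ down to $x_i$. By the classification of surfaces, the system of disjoint loops $\alpha_1,\dots,\alpha_{n-3}$ is unique up to homeomorphism. It cuts $\Sigma$ into pieces with boundedly many triangles. So any two triangulations can be made to contain the same such system in $O(\log N)$ rounds, and to coincide in $O(1)$ further rounds. ∎

### 4.2. Upper bounds in positive genus

We reduce Theorem 1.1 to Proposition 4.1 by introducing a full cut. This takes two lemmas. The first deals with surfaces that have many ends, and the second creates the ends. We assume $g\ge1$ throughout.

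**Lemma 4.2.** *If $n\ge2g+2$, then from any triangulation we can reach one containing a full cut in $O(\log N)$ rounds.*

*Proof.* We may assume that $\Sigma$ is reduced. Name its marked points $q,p,s_1,\dots,s_{2g}$ and $r_1,\dots,r_{n-2g-2}$.

Introduce petals at $q$ and remove their insides. The remaining surface has genus $g$ and a single end, so its dual graph has first Betti number $2g$. The interior arcs not dual to a spanning tree are loops $e_1,\dots,e_{2g}$ based at $q$. Cutting $\Sigma$ along them gives a disk containing the other ends. By Proposition 4.1, we can reach any triangulation containing $e_1,\dots,e_{2g}$ in $O(\log N)$ rounds. We choose the following one.

Suppose first that $\Sigma$ has no boundary.

1. For each $i$, join $s_i$ to both endpoints of one copy of $e_i$ in the disk, cutting off a triangle.
2. Join $p$ to the $6g$ corners of what remains.
3. Replace one arc $pq$ by parallel copies, with one point $r_j$ in each resulting bigon. Join $r_j$ to $p$ and $q$.

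If $\Sigma$ has boundary, collapse each boundary component to a puncture and make the same construction. Then restore each boundary loop by inserting it in a bigon, obtained by doubling an incident arc other than the $e_i$. At $q$, use an arc in the corner of the disk where the boundary loop originally was.

Each $e_i$ lies between a triangle with opposite corner $s_i$ and a triangle with opposite corner $p$. Flip all the $e_i$ in one round. Ignoring the triangles on boundary loops, every triangle now has corners $p$, $q$ and a third marked point. The neighbours of $s_i$ are $p,q,p,q$ in cyclic order, and those of $r_j$ are $p,q$.

Choose a bijection $f$ with $f(q)=0$ and $f(p)=n-1$. With the boundary components collapsed, $f$ has a minimum at $q$, a maximum at $p$, simple saddle points at the $s_i$ and no other critical points. Its level curves therefore cut the surface into disks, annuli and pairs of pants. Restoring the boundary only adds holes to these pieces.

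As all the pieces have genus zero, some $g$ of the level curves have connected complement. After applying Proposition 3.1, each of these curves is parallel to a loop of the triangulation. By Lemma 2.4(b), these loops form a full cut. ∎

**Lemma 4.3.** *From any triangulation we can reach, in $O(\log N)$ rounds, one containing a cut whose rank $m$ satisfies $n+m\ge2(g-m)+2$.*

*Proof.* We may assume that $\Sigma$ is reduced. We may also assume $n\le2g+1$, since otherwise $m=0$ works. Then $N=O(g)$. If $g$ is bounded, we can reach a full cut in $O(1)$ flips. So assume that $g$ is large, in which case any $m\ge3g/4$ will do.

Introduce petals at a marked point $q$ and remove their insides. In the remaining surface every corner of every triangle is at $q$, and the dual graph $G$ satisfies $|E|-|V|=2g-1$. We maintain a family of $m$ strips in $G$ with no common triangles, starting with $m=0$.

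The cores of such a family have connected complement in $\Sigma$. Indeed, in any triangle of one of the strips there is a corner on each side of the core, so every complementary component contains $q$. In particular no core encircles a puncture. Hence each strip has at least two triangles, and is tight if it has exactly two. Define the *excess* of the family as $\sum(\ell_i-2)$, where $\ell_i$ is the number of triangles of the $i$-th strip.

Among any three consecutive triangles of a strip, two have their third sides on the same side of the core. So the strip can be shortened inside these three triangles with at most two flips. Do this in $\lfloor\ell_i/3\rfloor\ge(\ell_i-2)/3$ disjoint triples of each strip. In two rounds, the excess is multiplied by at most $2/3$. As the excess never exceeds $N=O(g)$, a bounded number of rounds brings it below $g/4$.

Suppose that at this point $m<3g/4$. The strips contain $\ell\le2m+g/4<7g/4$ triangles in total. Deleting these from $G$ removes $\ell$ vertices and at most $2\ell$ edges, and so leaves a graph with
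$$|E|-|V|\ge2g-1-\ell>g/4-1.$$
By Lemma 2.2, we can add at least $c'g/\log g$ new strips to the family, for an absolute constant $c'>0$.

Alternate these two steps. Each repetition takes $O(1)$ rounds, and after $O(\log g)$ repetitions we have $m\ge3g/4$. A further $O(\log g)$ rounds reduce the excess to zero. Each core is then parallel to a loop of the triangulation, and Lemma 2.4(b) gives a cut of rank $m$. ∎

*Proof of Theorem 1.1.* We may assume that $\Sigma$ is reduced, that $g\ge1$ and that $N$ is large. Lemma 4.3 provides a cut $A$. By Lemma 2.4(a), the surface $\Sigma\setminus A$ either has genus zero or satisfies the hypothesis of Lemma 4.2. So in $O(\log N)$ rounds we reach a triangulation containing a full cut $B$. It remains to replace $B$ by a cut of a fixed topological type.

Fix a marked point $q$. Call a system of $g$ loops at $q$ *standard* if its complement is connected and the two half-arcs of each loop are adjacent in the order around $q$. This order is linear if $q\in\partial\Sigma$, and cyclic otherwise.

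Cutting along a standard system creates one boundary component with a single marked point for each loop. The other copies of the loops lie together on one boundary component. There are thus $n+g$ ends, and the Euler characteristic shows that the genus is zero. By the classification of surfaces, any two standard systems differ by a homeomorphism of $\Sigma$.

Choose a copy $q'$ of $q$ in $\Sigma\setminus B$. Root each tree of the forest in Lemma 2.4(a), making the end containing $q'$ a root. Exactly $g$ ends are not roots. Use Lemma 2.3 in $\Sigma\setminus B$ to introduce petals at $q'$ around these $g$ ends.

In $\Sigma$, these petals are loops at $q$ with adjacent half-arcs. The inside of each petal is glued along an arc of $B$ either to the inside of its parent's petal or, if its parent is a root, to the region outside all $g$ petals. So their complement is connected, and they form a standard system.

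Any two triangulations can therefore be made to contain the same standard system in $O(\log N)$ rounds. Proposition 4.1, applied to its complement, completes the proof. ∎

### 4.3. Lower bounds and rounds of limited size

*Proof of Corollary 1.2.* Here $N=4g+2n-4$. A round splits into at most $\lceil N/w\rceil$ rounds of at most $w$ flips when $w$ is finite, so Theorem 1.1 gives the upper bound. Conversely, an edge of $\mathcal{MF}_w$ is a path of at most $\min(w,N)$ single flips. The lower bound follows from (1), since $g\log(g+1)+n\log(n+1)\asymp(g+n)\log(g+n)$. ∎

## 5. The diameters for single flips

In this section we count single flips. Let $\Omega_{g,n}$ be the surface of genus $g$ with $n$ punctures and one boundary component, carrying a single marked point $q$. Set
$$E(g,n)=\operatorname{diam}\mathcal{MF}(\Omega_{g,n}),\qquad D(g,n)=\operatorname{diam}\mathcal{MF}(\Sigma_{g,n}).$$
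By Theorem 1.1, both are $O(N\log N)$. We first study $E$, and then compare it with $D$.

### 5.1. Flowers

A *flower* is a triangulation of $\Omega_{g,n}$ containing a petal at $q$ around each puncture and, if $g>0$, a loop at $q$ cutting off a copy of $\Omega_{g,0}$. We call this last loop the *handle petal*. When $g=0$, references to it should be ignored.

The petals are ordered from left to right at $q$, and together with the boundary arc they bound a polygon. Retriangulating this polygon costs $O(n)$ flips. In this way we can *group* any nested or disjoint families of consecutive petals, meaning that we enclose each family by a loop.

**Lemma 5.1.** *Let $n\ge1$.*

(a) *Any triangulation of $\Omega_{g,n}$ is within $O(n+g)$ flips of a flower whose handle petal comes first, and of one whose handle petal comes last.*

(b) *$E(g,n+1)\le E(g,n)+O(n+g)$.*

(c) *If $g\ge h$, then $E(g,n)\le E(h,n)+O(n+g\log(g+1))$.*

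(d) *Consider a reduced surface of genus zero with a boundary point $q$ and $r$ other ends, coloured with $1,\dots,k$, where $k\ge2$. In $O(r\log k)$ flips we can introduce petals at $q$ around these ends so that the colours are nondecreasing from left to right.*

*Proof.* Each step below is an application of Lemma 2.3 or a grouping.

(a) Introduce petals and remove their insides. Then introduce the rim at the leftmost or the rightmost copy of $q$.

(b) Introduce a petal around the last puncture, remove its inside, and introduce the rim at the left copy of $q$. This rim encloses a copy of $\Omega_{g,n}$, and outside it the triangulation is determined.

(c) Assume $g>h$ and reach a flower whose handle petal comes first. With $O(g\log(g+1))$ flips, split it into two loops at $q$. The left one cuts off genus $g-h$, with a fixed triangulation, and the right one cuts off genus $h$. Group the right one with the $n$ petals. This encloses a copy of $\Omega_{h,n}$, outside which the triangulation is determined.

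(d) Introduce petals, and remove the insides of those whose colour is in the lower half of the range. Then introduce petals around the other ends, based at the rightmost copy of $q$. Group the two families and repeat inside each. There are $\lceil\log_2k\rceil$ stages, each costing $O(r)$. ∎

### 5.2. Comparing two scales

The next lemma says that an efficient way of joining triangulations with $K$ punctures yields an almost equally efficient one for many more punctures.

**Lemma 5.2.** *There is a constant $C$ such that, for all $g\ge0$ and $K\ge10$,*
$$\limsup_{n\to\infty}\frac{E(g,n)}{n\log n}\le\frac{E(g,K)/K+C}{\log k},\qquad\text{where } k=\lfloor K/\log K\rfloor.$$

*Proof.* By Lemma 5.1(b) we may assume $n=mK$. Let $\ell=\lceil\log m/\log k\rceil$. Given two triangulations, flip the first to a flower whose handle petal comes first. Flip the second to a flower $F$ whose handle petal comes last if $\ell$ is even, and first if $\ell$ is odd. Number the punctures in the order in which they occur in $F$.

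Divide the positions $1,\dots,n$ of the puncture petals into $m$ *blocks* of $K$ consecutive positions. We also maintain a division into *segments*. A segment is a union of consecutive blocks that holds the same set of punctures as it does in $F$. Initially there is one segment. We use two operations.

*Sweeping.* The handle petal is at one extremity of the flower. Grouped with the adjacent block, it forms a copy of $\Omega_{g,K}$. In at most $E(g,K)$ flips, sort this block and move the handle petal to its other side, leaving the sorted block grouped. Continue with the next block, until the handle petal reaches the opposite extremity.

The regroupings cost $O(n)$ in total. To see this, group at the outset each block and each union of blocks that will at some point be the unvisited part. During the sweep, keep the visited blocks grouped together. Passing to the next block then changes only a polygon with at most six sides. So a sweep costs $mE(g,K)+O(n)$.

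*Splitting.* This operation follows a sweep. Divide a segment of $b$ blocks into at most $k$ subsegments of at most $\lceil b/k\rceil$ blocks each. Colour each of its punctures by the subsegment where it belongs. Since the blocks are sorted, each consists of at most $k$ runs of petals of a single colour. Group the segments and the runs.

In each run with at least two punctures, apply Lemma 2.3 with one of these punctures as base point. The petal around the outer boundary of the run is a loop enclosing its other punctures. Leave the side of this loop containing those punctures alone, and regard the loop as a boundary component.

Each run is now a single end, so the segment is a reduced surface with at most $bk$ ends besides its outer boundary. By Lemma 5.1(d), we can order these ends by colour in $O(bk\log k)=O(bK)$ flips. Applying Lemma 2.3 inside each resulting petal restores a flower, and the subsegments become the new segments. Splitting all segments costs $O(n)$. The implied constant does not depend on $g$, because the handle petal is not touched.

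After $\ell$ sweeps and splittings, each segment is a single block. One more sweep sorts all the punctures, and in its last step we also give the inside of the handle petal the triangulation it has in $F$. Retriangulating the polygon then yields $F$. Therefore
$$E(g,n)\le(\ell+1)\big(mE(g,K)+Cn\big)+O(n+g).$$
Since $\ell\sim\log n/\log k$, the lemma follows. ∎

### 5.3. Closed surfaces

**Lemma 5.3.** *If $n$ is large and $g\le n$, then $D(g,n)\le E(g,n-1)\le D(g,n)+O(n)$.*

*Proof.* Collapse the boundary of $\Omega_{g,n-1}$ to a puncture $q$, and the triangle on it to an arc. This sends a triangulation $T$ to a triangulation $\bar T$ of $\Sigma_{g,n}$. Up to homeomorphism, a lift of $\bar T$ is specified by a half-arc at $q$, namely the one that is doubled to make room for the boundary.

One flip moves this choice to an adjacent half-arc, so any two lifts of $\bar T$ are $O(n)$ apart. Every flip of $T$ is either of this kind or induces a flip of $\bar T$. This gives the first inequality.

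Conversely, a flip of $\bar T$ lifts to one flip unless the flipped arc is the doubled one. In that case it lifts to two, as we first move the choice to a side of the quadrilateral. Hence a path of length $d$ in which $j$ flipped arcs are incident to $q$ lifts to a path of length at most $d+j$.

Next, let $\tau$ exchange the labels of $q$ and another puncture $v$. We claim that any triangulation $S$ is within $O(n)$ flips of $\tau S$. Introduce petals around $q$ and $v$ at a third puncture, remove their insides, and introduce a rim. This rim encloses a copy of $\Omega_{0,2}$ containing $q$ and $v$. There the labels can be exchanged in $O(1)$ flips. Retracing the earlier flips proves the claim.

Now take $T,T'$ and a shortest path from $\bar T$ to $\bar T'$, of length $d\le D(g,n)$. Some puncture $v$ is incident to at most $2d/n=O(\log n)$ of the flipped arcs. Let $\tau$ exchange $q$ and $v$, or be the identity if $v=q$. Go from $\bar T$ to $\tau\bar T$, then along the relabelled path to $\tau\bar T'$, and then to $\bar T'$. Lifting gives a path from $T$ to $T'$ of length at most $d+O(n)$. ∎

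*Proof of Theorem 1.3.* Set
$$c_g=\liminf_{n\to\infty}\frac{E(g,n)}{n\log n},$$
which is finite. In Lemma 5.2, let $K$ tend to infinity along a sequence realizing this lower limit. Since $\log k\sim\log K$, we find that $c_g$ is a limit. The sequence $(c_g)$ is nonincreasing by Lemma 5.1(c), and $c_g\ge L$ by (1) and Lemma 5.3.

Taking $K=n$ in Lemma 5.2 and using $c_g\le c_0$, we obtain
$$E(g,n)\ge c_g\,n\log n-O(n\log\log n)$$
uniformly in $g$.

For the upper bound, fix $\varepsilon>0$ and choose $h$ with $c_h\le\inf_gc_g+\varepsilon$. For large $n$ we have $E(g,n)\le(c_g+\varepsilon)\,n\log n$ for all $g\le h$. For $g>h$, Lemma 5.1(c) then gives
$$E(g,n)\le(c_g+2\varepsilon)\,n\log n+O\big(n+g\log(g+1)\big).$$

This proves the stated estimate for $E(g,n)$. Lemma 5.3 transfers it to $D(g,n)$ when $g\le n$. When $g>n$, both $D(g,n)$ and $c_g\,n\log n$ are $O(g\log(g+1))$, so the estimate holds in that range too. ∎

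## References

[Ab] M. Abadie, *Hexagon decompositions and the Weil–Petersson metric*, arXiv:2609.31278 (2026).

[AV] A. Aggarwal and J. S. Vitter, *The input/output complexity of sorting and related problems*, Comm. ACM 31 (1988), 1116–1127.

[BCGMW] P. Bose, J. Czyzowicz, Z. Gao, P. Morin and D. R. Wood, *Simultaneous diagonal flips in plane triangulations*, J. Graph Theory 54 (2007), 307–330.

[CP] W. Cavendish and H. Parlier, *Growth of the Weil–Petersson diameter of moduli space*, Duke Math. J. 161 (2012), 139–171.

[Di] R. Diestel, *Graph Theory*, 5th edition, Springer, 2017.

[DP18] V. Disarlo and H. Parlier, *Simultaneous flips on triangulated surfaces*, Michigan Math. J. 67 (2018), 451–464; arXiv:1509.04029.

[DP19] V. Disarlo and H. Parlier, *The geometry of flip graphs and mapping class groups*, Trans. Amer. Math. Soc. 372 (2019), 3809–3844; arXiv:1411.4285.

[EP] P. Erdős and L. Pósa, *On independent circuits contained in a graph*, Canad. J. Math. 17 (1965), 347–352.

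[RT] K. Rafi and J. Tao, *The diameter of the thick part of moduli space and simultaneous Whitehead moves*, Duke Math. J. 162 (2013), 1833–1876.

[STT] D. D. Sleator, R. E. Tarjan and W. P. Thurston, *Short encodings of evolving structures*, SIAM J. Discrete Math. 5 (1992), 428–450.
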